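\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\FEt}[1]{\mathbf{FEt}({#1})}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthms}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Fundamental groups of universally closed stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a universally closed algebraic stack of finite type over an
excellent ring. We prove that $X$ has the same category of finite \'etale
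covers as a projective scheme. Over an algebraically closed field its
fundamental group is therefore finitely presented. In positive
characteristic, this finiteness for all closed substacks characterizes
universal closedness.
\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be an algebraic stack, and write $\FEt{X}$ for the category of
representable finite \'etale morphisms to $X$. If $X$ is connected, this is a
Galois category, and its group is the \textbf{fundamental group} $\pi_1(X)$
\cite{Noohi}. All stacks below are quasi-separated. They need not be
separated, and their stabilizers are arbitrary. We prove four theorems.

\begin{mainthms}\label{thm:fp}
Let $X$ be a connected algebraic stack that is universally closed and of
finite type over an algebraically closed field. Then $\pi_1(X)$ is finitely
presented as a profinite group.
\end{mainthms}

\begin{mainthms}\label{thm:converse}
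Let $X$ be an algebraic stack of finite type over an algebraically closed
field $k$. The following conditions are equivalent.
\begin{enumerate}
\item\label{c:uc} $X$ is universally closed over $k$.
\item\label{c:fun} $\Gamma(Z,\Orb_Z)=k$ for every integral closed substack
  $Z\subseteq X$.
\end{enumerate}
If $k$ has characteristic $p>0$, they are also equivalent to each of the
following.
\begin{enumerate}
\setcounter{enumi}{2}
\item\label{c:fp} $\pi_1(Z)$ is finitely presented for every connected closed
  substack $Z\subseteq X$.
\item\label{c:h1} $H^1(Z,\F_p)$ is finite for every integral closed substack
  $Z\subseteq X$.
\end{enumerate}
\end{mainthms}

Let $S$ be a noetherian scheme. Call an $S$-scheme $T$ \textbf{admissible} if
$T$ is noetherian and $T\to S$ is flat with geometrically normal fibers. This
includes smooth $S$-schemes of finite type and the strict henselizations
of~$S$.

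\begin{mainthms}\label{thm:comparison}
Let $S$ be an excellent affine scheme and let $X$ be an algebraic stack that
is universally closed and of finite type over $S$. Then there are a projective
$S$-scheme $Y$ and, for all admissible $S$-schemes $T$, equivalences of
categories
\[
\FEt{X\times_S T}\simeq\FEt{Y\times_S T}.
\]
They are compatible with change of $T$ and with pullback from $\FEt{T}$.
\end{mainthms}

\begin{mainthms}\label{thm:constructible}
Let $f\colon X\to S$ be a universally closed morphism of finite type from an
algebraic stack to an excellent noetherian scheme. Then the \'etale sheaf of
pointed sets $R^1f_*G$ is constructible for every finite group $G$.
\end{mainthms}

Theorem \ref{thm:fp} was proved for proper schemes by Lara, Srinivas, and Stix
\cite{LSS}, and for proper stacks with finite inertia by Chowdhury and Modin
\cite{CM}. Landi \cite[\S4]{Landi} has shown that a stack with an adequate
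moduli space has the same fundamental group as an associated Deligne--Mumford
stack. Both \cite{CM} and \cite{Landi} rely on a moduli space, which a
universally closed stack need not have. To our knowledge, the theorems above
are new for non-separated schemes as well.

We deduce Theorems \ref{thm:fp} and \ref{thm:constructible} from Theorem
\ref{thm:comparison} and their known cases for projective schemes. We do not
reprove those cases. The interest of both statements lies in wild covers: if
the order of $G$ is invertible on $S$, then Gabber has proved the
constructibility of $R^1f_*G$ for all morphisms of finite type between
excellent noetherian schemes \cite[Exp.~XXI]{ILO}.

\subsection{Background}
Grothendieck proved that the fundamental group of a connected proper scheme
over an algebraically closed field is finitely generated \cite[X.2.9]{SGA1},
and he asked whether it is finitely presented. In positive characteristic this
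was answered by Shusterman for smooth curves \cite{Shusterman}, by Esnault,
Shusterman, and Srinivas for smooth projective varieties \cite{ESS}, and in
general in \cite{LSS}. Some completeness hypothesis is needed, since the
affine line has infinitely many Artin--Schreier covers.

Properness asks that limits exist and that they are unique. Many moduli
stacks satisfy only the first requirement. Theorems \ref{thm:fp} and
\ref{thm:converse} show that it is this requirement that governs the
finiteness of fundamental groups.

\begin{ex}
A stack with a proper adequate moduli space is universally closed
\cite[Thm.~5.3.1]{Alper}. So is any stack that receives a surjection from a
universally closed one. Thus Theorem \ref{thm:fp} applies to $[Z/G]$, where
$Z$ is a proper variety and $G$ is any algebraic group. When $G$ is reductive
and $Z$ is projective, it also applies to the union in $[Z/G]$ of the
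semistable loci of finitely many ample linearizations.
\end{ex}

The usual route from projective schemes to proper objects is descent along a
Chow cover. Without separatedness there may be no such cover.

\begin{ex}\label{ex:nochow}
Over an algebraically closed field, take a line $C_1$ and a smooth conic $C_2$
in $\PP^2$ that meet in two distinct points $x$ and $y$. Let $D_i$ be the
union of two copies of $\PP^2$, labeled by signs, glued along
$\PP^2\setminus C_i$. The scheme $D_1\times_{\PP^2}D_2$ has four points over
$x$ and four over $y$, labeled by pairs of signs. Remove the two points over
$x$ whose signs differ and the two points over $y$ whose signs agree. Call the
resulting smooth surface~$X$.

A point of $X$ that lies over neither $x$ nor $y$ carries at most one sign.
Given a specialization of its image in $\PP^2$, we can choose the remaining
signs so that the specialization lifts to $X$. By the valuative criterion, $X$
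is universally closed.

Suppose that $Q\to X$ is dominant, with $Q$ proper and integral. Then
$Q\to\PP^2$ is surjective, so the preimage of each $C_i$ in $Q$ is connected
\cite[Thm.~3.3.3]{Lazarsfeld}. Hence the $i$th sign is constant on this
preimage. The two constants must agree because of $x$ and differ because of
$y$. Thus no proper scheme dominates $X$.
\end{ex}

Theorem \ref{thm:comparison} extends neither to arbitrary base change nor to
higher cohomology.

\begin{ex}
Let $X\to S=\Aff^1_k$ be the line with a doubled origin, and let $T$ be the
strict henselization of $S$ at the origin. Then $X\times_S T$ is connected.
For $Y$ as in Theorem \ref{thm:comparison}, it follows that $Y\times_S T$ is
connected, and hence so is its closed fiber. The closed fiber of $X\times_S T$
consists of two points.

Now let $X$ be the projective line with one point doubled, over an
algebraically closed field of characteristic $p$. The Mayer--Vietoris sequence
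embeds $H^1(\Aff^1,\F_p)$ in $H^2(X,\F_p)$. The latter group is therefore
infinite, which cannot happen for a projective scheme.
\end{ex}

\subsection{Outline}
In view of Example \ref{ex:nochow}, we do not look for a morphism from $Y$ to
$X$. We proceed instead in the following steps.
\begin{enumerate}
\item We alter a chart of $X$ and compactify it to a normal projective scheme
  $P_0$, in such a way that the map to $X$ extends near each point of $P_0$
  (\S\ref{sec:chow}). These local extensions need not agree on overlaps.
\item The pullbacks of a finite \'etale cover of $X$ along the local
  extensions do agree, because $P_0$ is normal. So every cover of $X$ gives a
  cover of $P_0$.
\item Descent data extend over normal compactifications. This identifies
  $\FEt{X}$ with the category of covers of a finite diagram of projective
  schemes (\S\ref{sec:comparison}).
\item Such a diagram can be assembled by pushouts into one projective scheme
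  (\S\ref{sec:cylinders}).
\end{enumerate}
Theorems \ref{thm:fp} and \ref{thm:constructible} are deduced in
\S\ref{sec:finiteness}. Theorem \ref{thm:converse} is proved in
\S\ref{sec:converse}, by noetherian induction and a conductor square. The
appendix contains what we need about valued fields.

The first step is a weak form, for arbitrary stabilizers, of the non-separated
Chow lemma of Raynaud and Gruson \cite[Cor.~5.7.13]{RG}. Its proof is
Zariski's compactness argument. Hall and Rydh \cite{HR} combine a Chow lemma
of this kind with pushouts to prove formal GAGA for non-separated stacks. The
computation of fundamental groups by descent is due to Grothendieck
\cite[IX.5]{SGA1}, and it is the method of \cite{LSS} and \cite{CM}.
Simplicial resolutions of proper Deligne--Mumford stacks by projective
varieties, and the realization of fundamental groups by gluing, appear in
Simpson's work \cite{Simpson}.

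\subsection{Notation}\label{sec:notation}
Algebraic stacks are those of \cite{Stacks}, and we always assume that their
diagonals are quasi-compact and quasi-separated. Connected stacks are
non-empty. For a stack $X$ over $S$ and an $S$-scheme $T$, we put
$X_T=X\times_S T$. A \textbf{cover} of $X$ is an object of $\FEt{X}$. We use
the following standard facts.
\begin{enumerate}
\item[(F1)] Covers and their morphisms satisfy effective descent along smooth
  surjections and along proper surjections of noetherian schemes
  \cite[IX.4.1, IX.4.12]{SGA1}. They thus form a stack for the topology that
  these morphisms generate. In particular, they satisfy effective descent
  along $V\to W\to X$ whenever $V\to W$ is a proper surjection of noetherian
  schemes and $W\to X$ is a smooth surjection onto an algebraic stack.
\item[(F2)] The locus where two morphisms of covers agree is open and closed,
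  and it can be determined on geometric fibers.
\item[(F3)] A cover of a normal noetherian scheme $P$ is the normalization of
  $P$ in the fiber over its generic points. Restriction of covers to a dense
  open subscheme of $P$ is fully faithful \cite[I.10]{SGA1}.
\item[(F4)] Let $P$ be a normal scheme of finite type over $S$ and let $T$ be
  admissible. Then $P_T$ is normal \cite[Cor.~to Thm.~23.9]{Matsumura}. By
  flatness, its generic points lie over those of $P$.
\end{enumerate}

\section{Pushouts of projective schemes}\label{sec:cylinders}
In this section $S$ is a noetherian affine scheme, products are taken over
$S$, and $T$ is a noetherian scheme that is flat over $S$. We show that
descent data on projective schemes can be encoded by a single projective
scheme (Theorem \ref{thm:realize}).

\begin{defn}
A \textbf{graph} is a pair of $S$-morphisms $s,t\colon P_1\to P_0$. A
\textbf{$2$-complex} $P_\bullet$ is a graph together with $S$-morphisms
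$a,b,c\colon P_2\to P_1$ such that
\[
sa=sc,\qquad ta=sb,\qquad tb=tc.
\]
It is \textbf{projective} if each $P_i$ is projective over $S$. A cover of a
graph is a pair $(E,\varphi)$, where $E\in\FEt{P_0}$ and
$\varphi\colon s^*E\to t^*E$ is an isomorphism. We let $\FEt{P_\bullet}$ be
the category of those pairs that satisfy
$c^*\varphi=b^*\varphi\circ a^*\varphi$.
\end{defn}

\begin{thm}\label{thm:realize}
Let $P_\bullet$ be a projective $2$-complex. Then there are a projective
$S$-scheme $Y$ and equivalences $\FEt{Y_T}\simeq\FEt{P_{\bullet,T}}$,
compatible with change of $T$ and with pullback from $\FEt{T}$.
\end{thm}

We will build $Y$ from the following substitute for a double mapping cylinder.

\begin{defn}
A \textbf{span} is a diagram $A\xleftarrow{\alpha}H\xrightarrow{\beta}B$ of
projective $S$-schemes. A \textbf{cylinder} on it is a projective $S$-scheme
$Y$, presented as the pushout of closed immersions
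\[
A\times\Pi\hookleftarrow H\hookrightarrow B\times\Pi'
\]
that lift $\alpha$ and $\beta$. Here $\Pi$ and $\Pi'$ are finite products of
projective spaces over $S$.
\end{defn}

Morphisms $A\to Z$ and $B\to Z$ that agree on $H$ induce a morphism $Y\to Z$.

\begin{lem}\label{lem:cylinder}
Let $A\leftarrow H\to B$ be a span.
\begin{enumerate}
\item\label{cyl:exists} It admits a cylinder.
\item\label{cyl:covers} For every cylinder $Y$ on it, there is a natural
  equivalence
  \[
  \FEt{Y_T}\simeq\FEt{A_T}\times_{\FEt{H_T}}\FEt{B_T}.
  \]
\item\label{cyl:maps} Given such a $Y$ and a morphism of spans
  $(A_1\leftarrow H_1\to B_1)\to(A\leftarrow H\to B)$, there are a cylinder
  $Y_1$ on the source and a morphism $Y_1\to Y$ which induces, under
  \eqref{cyl:covers}, the componentwise pullback of covers.
\end{enumerate}
\end{lem}
\begin{proof}
Recall that the pushout of two closed immersions of schemes exists, and that
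its structure sheaf is the fiber product of the three structure sheaves
\cite[Thm.~7.1]{Ferrand}. Its formation therefore commutes with flat base
change. Giving a finite locally free module on the pushout is the same as
giving one on each piece, together with an isomorphism on the intersection
\cite[Thm.~2.2]{Ferrand}. The same is then true of finite \'etale algebras,
because \'etaleness of a finite locally free algebra can be checked on fibers.

For \eqref{cyl:exists}, pick ample line bundles $L_A$ on $A$ and $L_B$ on $B$.
Pick a line bundle $M$ on $H$ such that $M\otimes\beta^*L_B$ and
$M\otimes\alpha^*L_A$ are very ample. They define closed immersions
$i\colon H\to\PP^m$ and $j\colon H\to\PP^n$, respectively. Let $Y$ be the
pushout of $(\alpha,i)$ and $(\beta,j)$. The morphism
\[
q\colon (A\times\PP^m)\amalg(B\times\PP^n)\to Y
\]
is finite and surjective, and $\Orb_Y\to q_*\Orb$ is injective. By the
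Artin--Tate lemma, $Y$ is of finite type over $S$. It is separated and
universally closed because the source of $q$ is. The line bundles
$L_A\boxtimes\Orb(1)$ and $L_B\boxtimes\Orb(1)$ both restrict to
$M\otimes\alpha^*L_A\otimes\beta^*L_B$ on $H$. They glue to a line bundle $L$
on $Y$ with $q^*L$ ample. So $L$ is ample \cite[III.2.6.2]{EGA}, and $Y$ is
projective.

For \eqref{cyl:covers}, combine the first paragraph with the fact that
$\FEt{Z}\to\FEt{\PP^m_Z}$ is an equivalence for every noetherian scheme $Z$
\cite[X.1.4, XI.1.1]{SGA1}.

For \eqref{cyl:maps}, the compositions $H_1\to H\to\Pi$ and $H_1\to H\to\Pi'$
define a span
\[
A_1\times\Pi\leftarrow H_1\to B_1\times\Pi'.
\]
Let $Y_1$ be a cylinder on it. Then $Y_1$ is also a cylinder on
$A_1\leftarrow H_1\to B_1$. The natural maps from $A_1\times\Pi$ and
$B_1\times\Pi'$ to $Y$ agree on $H_1$, and they induce the required morphism.
\end{proof}

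\begin{proof}[Proof of Theorem \ref{thm:realize}]
To a graph $G_1\rightrightarrows G_0$ of projective schemes we attach the span
\[
G_0\xleftarrow{(s,t)}G_1\amalg G_1\xrightarrow{(\mathrm{id},\mathrm{id})}G_1.
\]
By Lemma \ref{lem:cylinder}\eqref{cyl:covers}, a cover of a cylinder on this
span consists of covers $E$ of $G_0$ and $E'$ of $G_1$, with isomorphisms
$s^*E\cong E'\cong t^*E$. Thus the cylinder and the graph have equivalent
categories of covers. The same holds after base change to $T$.

Let $Y'$ be a cylinder for the graph $P_1\rightrightarrows P_0$. Next consider
the triangular graph
\[
P_2\times\{01,12,02\}\rightrightarrows P_2\times\{0,1,2\},
\]
in which the edge $ij$ goes from $i$ to $j$. It maps to
$P_1\rightrightarrows P_0$, by $(a,b,c)$ on edges and by $(sa,ta,tb)$ on
vertices. Lemma \ref{lem:cylinder}\eqref{cyl:maps} gives a cylinder $Y''$ for
the triangular graph and a morphism $Y''\to Y'$. The projections to $P_2$ give
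a morphism $Y''\to P_2$. Let $Y$ be a cylinder on $Y'\leftarrow Y''\to P_2$.

A cover of $Y''_T$ amounts to three covers $E_0,E_1,E_2$ of $P_{2,T}$ and
isomorphisms $\varphi_{ij}\colon E_i\to E_j$ for $i<j$. Pullback from
$P_{2,T}$ is fully faithful, and its essential image is given by the condition
$\varphi_{02}=\varphi_{12}\circ\varphi_{01}$. By Lemma
\ref{lem:cylinder}\eqref{cyl:covers}, the category $\FEt{Y_T}$ is therefore
equivalent to the full subcategory of $\FEt{Y'_T}$ formed by the pairs
$(E,\varphi)$ with $c^*\varphi=b^*\varphi\circ a^*\varphi$. This is
$\FEt{P_{\bullet,T}}$. All the functors used are induced by pullback, which
gives the stated compatibilities.
\end{proof}

\section{A local Chow lemma}\label{sec:chow}
In this section and the next, $S=\spec\Lambda$ is an excellent affine scheme
and $X$ is an algebraic stack that is universally closed and of finite type
over $S$. We fix a smooth surjection $W\to X$ with $W$ affine.

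\begin{prop}\label{prop:chow}
Let $U$ be an integral affine $S$-scheme of finite type and let
$f\colon U\to X$ be an $S$-morphism. Then there exist:
\begin{enumerate}
\item a normal integral projective $S$-scheme $P$;
\item a dense open subscheme $V\subseteq P$ and a proper surjection $V\to U$;
  and
\item non-empty open subschemes $P^1,\dots,P^r$ that cover $P$, and
  $S$-morphisms $f_i\colon P^i\to X$,
\end{enumerate}
such that each $f_i$ is isomorphic to $V\to U\to X$ over the generic point
of $P$.
\end{prop}
\begin{proof}
Let $K$ be the function field of $U$ and let $\Omega$ be an algebraic closure
of $K$. Let $\mathcal V$ be the set of valuation rings of $\Omega$ that
contain the image of $\Lambda$. For a finitely generated $\Lambda$-subalgebra
$B\subseteq\Omega$, let $\mathcal V(B)$ consist of those that contain $B$. The
sets $\mathcal V(B)$ are a basis for a quasi-compact topology on $\mathcal V$
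\cite[Thm.~10.5]{Matsumura}.

Put $W_K=W\times_X\spec K$, an algebraic space of finite type over $K$. A
point $w\in W_K(\Omega)$ gives a homomorphism $\Gamma(W,\Orb_W)\to\Omega$,
whose image we denote by $B_w$. By the valuative criterion and Lemma
\ref{lem:integral}, the sets $\mathcal V(B_w)$ cover $\mathcal V$. Choose
$w_1,\dots,w_r$ giving a finite subcover, and write $B_i=B_{w_i}$. The points
$w_i$ are defined over a finite extension $L\subseteq\Omega$ of $K$. In
particular, $B_i\subseteq L$.

Choose projective closures $\overline U$ of $U$ and $Q_i$ of $\spec B_i$ over
$S$. Let $P'$ be the reduced closure of the image of
\[
\spec L\to\overline U\times_S Q_1\times_S\dots\times_S Q_r.
\]
Its function field lies between $K$ and $L$. Let $P$ be the normalization of
$P'$ in $L$. As $S$ is excellent, $P$ is finite over $P'$, and so it is
projective over $S$. The morphism $P\to\overline U$ is proper and dominant. We
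take $V$ to be the preimage of $U$.

Let $P^i\subseteq P$ be the preimage of $\spec B_i$, and let $f_i$ be the
composition
\[
P^i\to\spec B_i\to W\to X.
\]
The point $w_i\in W_K(L)$ provides the required isomorphism over $\spec L$.

Finally, let $z\in P$. Some $O\in\mathcal V$ dominates $\Orb_{P,z}$, and $O$
contains some $B_i$. The morphisms $\spec O\to P\to Q_i$ and
$\spec O\to\spec B_i\subseteq Q_i$ agree at the generic point. They are equal
because $Q_i$ is separated. Hence $z\in P^i$.
\end{proof}

\begin{cor}\label{cor:extend}
In the situation of Proposition \ref{prop:chow}, let $T$ be an admissible
$S$-scheme and let $E\in\FEt{X_T}$. Then the pullback of $E$ to $V_T$ extends
to a cover of $P_T$.
\end{cor}
\begin{proof}
By (F4), the scheme $P_T$ is normal and its generic points lie over the
generic point of $P$. Let $E_\eta$ be the fiber of $E|_{V_T}$ over these
points, and let $\overline E$ be the normalization of $P_T$ in $E_\eta$. The
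cover $f_{i,T}^*E$ of $P^i_T$ also has generic fiber isomorphic to $E_\eta$.
By (F3), $\overline E$ restricts to $f_{i,T}^*E$ on $P^i_T$ and to $E|_{V_T}$
on $V_T$. Since the $P^i_T$ cover $P_T$, the morphism $\overline E\to P_T$ is
finite and \'etale.
\end{proof}

\section{The Comparison Theorem}\label{sec:comparison}
We now construct a $2$-complex $V_\bullet$ that computes the covers of $X$,
along with a projective $2$-complex $P_\bullet$ that contains it termwise as a
dense open subscheme.

Apply Proposition \ref{prop:chow} to each irreducible component of $W$, with
its reduced structure, and take disjoint unions. We obtain a normal projective
$S$-scheme $P_0$, a dense open subscheme $V_0$, and a proper surjection
$V_0\to W$.

Let $R=V_0\times_X V_0$. It is an algebraic space of finite type over $S$, and
it is the space of arrows of a groupoid on $V_0$. Choose an \'etale surjection
from an affine scheme to $R$, and let $V_1$ be the disjoint union of the
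normalizations of the reduced irreducible components of this scheme. Write
$v\mapsto\bar v$ for the map $V_1\to R$, and $s,t\colon V_1\to V_0$ for source
and target. Choose an immersion $V_1\to\PP^N_S$, and let $P_1$ be the
normalization of the reduced closure of $V_1$ in
$\PP^N_S\times_S P_0\times_S P_0$. Then $V_1$ is dense and open in $P_1$, and
$s$ and $t$ extend to morphisms $P_1\to P_0$.

The triples $(u,v,w)$ of points of $V_1$ with $t(u)=s(v)$ and
$\bar w=\bar v\circ\bar u$ form an algebraic space
\[
R_2=(V_1\times_{t,V_0,s}V_1)\times_R V_1
\]
of finite type over $S$. Choose a surjection $V_2\to R_2$ from a reduced
affine $S$-scheme of finite type, and let $a,b,c\colon V_2\to V_1$ be the
three projections. Choose an immersion $V_2\to\PP^{N'}_S$, and let $P_2$ be
the reduced closure of $V_2$ in
$\PP^{N'}_S\times_S P_1\times_S P_1\times_S P_1$. Then $a$, $b$, and $c$
extend to $P_2$. The identities that define a $2$-complex hold on $V_2$, and
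hence on $P_2$.

\begin{lem}\label{lem:descent}
For every noetherian $S$-scheme $T$, pullback gives an equivalence
$\FEt{X_T}\to\FEt{V_{\bullet,T}}$.
\end{lem}
\begin{proof}
We omit $T$ from the notation. By (F1), $\FEt{X}$ is equivalent to the
category of covers $E$ of $V_0$ with a descent datum on $R$. Since $V_1\to R$
is surjective, (F2) shows that a morphism of covers of $V_0$ respects descent
data if and only if it does so over $V_1$. Hence the functor is fully
faithful.

Let $(E,\varphi)\in\FEt{V_\bullet}$. As $V_2\to R_2$ is surjective, we have
\begin{equation}\label{eq:cocycle}
\varphi_w=\varphi_v\circ\varphi_u
\end{equation}
for all geometric points $u,v,w$ of $V_1$ with $\bar w=\bar v\circ\bar u$.
Suppose that $w$ and $w'$ are geometric points with $\bar w=\bar w'$. Choose
$u$ such that $\bar u$ is the identity arrow at $s(w)$. Applying
\eqref{eq:cocycle} to $(u,w,w)$ and to $(u,w,w')$ gives
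$\varphi_w=\varphi_{w'}$. By (F2), the two pullbacks of $\varphi$ to
$V_1\times_R V_1$ agree.

The morphism $V_1\to R$ is a finite surjection followed by an \'etale
surjection. By (F1), $\varphi$ descends to $R$. The descended isomorphism
satisfies the cocycle condition by \eqref{eq:cocycle} and (F2). Hence the
functor is essentially surjective.
\end{proof}

\begin{lem}\label{lem:restrict}
For every admissible $S$-scheme $T$, restriction gives an equivalence
$\FEt{P_{\bullet,T}}\to\FEt{V_{\bullet,T}}$.
\end{lem}
\begin{proof}
The schemes $P_{0,T}$ and $P_{1,T}$ are normal by (F4), and each $V_{i,T}$ is
dense in $P_{i,T}$ by flatness. By (F3), a morphism between covers of
$P_{0,T}$ may be given on $V_{0,T}$. Its compatibility with the gluing
isomorphisms may be checked on $V_{1,T}$. Thus restriction is fully faithful.

Let $(E,\varphi)\in\FEt{V_{\bullet,T}}$. By Lemma \ref{lem:descent}, $E$ is
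pulled back from $X_T$. By Corollary \ref{cor:extend}, it extends to a cover
$\overline E$ of $P_{0,T}$. By (F3), $\varphi$ extends to an isomorphism
$\overline\varphi\colon s^*\overline E\to t^*\overline E$ over $P_{1,T}$. The
equality $c^*\overline\varphi=b^*\overline\varphi\circ a^*\overline\varphi$
holds on the dense open subscheme $V_{2,T}$. By (F2), it holds on $P_{2,T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Let $Y$ be the projective scheme that Theorem \ref{thm:realize} attaches to
$P_\bullet$. For admissible $T$, Lemmas \ref{lem:descent} and
\ref{lem:restrict} give
\[
\FEt{X_T}\simeq\FEt{V_{\bullet,T}}\simeq\FEt{P_{\bullet,T}}\simeq\FEt{Y_T}.
\]
Each of these equivalences is compatible with change of $T$ and with pullback
from $\FEt{T}$.
\end{proof}

\section{Finiteness of the fundamental group}\label{sec:finiteness}
The input for this section is the theorem of Lara, Srinivas, and Stix
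\cite{LSS}: a connected proper scheme over an algebraically closed field has a
finitely presented fundamental group. Theorem \ref{thm:fp} is a special case
of the next result.

\begin{thm}\label{thm:henselian}
Let $\Lambda$ be an excellent henselian local ring whose residue field is
separably closed or finite. Let $X$ be a connected algebraic stack that is
universally closed and of finite type over $\Lambda$. Then $\pi_1(X)$ is
finitely presented.
\end{thm}
\begin{proof}
Take $Y$ as in Theorem \ref{thm:comparison}. The equivalence
$\FEt{X}\simeq\FEt{Y}$ shows that $Y$ is connected and that
$\pi_1(X)\cong\pi_1(Y)$. As $Y$ is proper over a henselian local ring,
restriction of covers to the closed fiber $Y_0$ is an equivalence
\cite[Tag 0A48]{Stacks}. It thus suffices to treat $\pi_1(Y_0)$.

If the residue field is separably closed, then passing to its algebraic
closure does not change $\pi_1(Y_0)$, and \cite{LSS} applies. If it is finite,
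then $\pi_1(Y_0)$ is an extension of $\widehat\Z$ by the fundamental group of
a connected component of the geometric fiber \cite[IX.6.1]{SGA1}. An extension
of finitely presented profinite groups is finitely presented.
\end{proof}

\begin{cor}
Let $X$ be a connected algebraic stack that is universally closed and of
finite type over an algebraically closed field $k$. Let $T$ be a connected
normal noetherian $k$-scheme. Then the natural map
\[
\pi_1(X\times_k T)\to\pi_1(X)\times\pi_1(T)
\]
is an isomorphism. In particular, $\pi_1(X)$ is invariant under extension of
the algebraically closed ground field.
\end{cor}
\begin{proof}
Since $k$ is perfect, $T$ is admissible. Theorem \ref{thm:comparison}, with
its compatibilities, reduces the claim to the case of a projective scheme.
That case is \cite[X.1.7]{SGA1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constructible}]
The question is local on $S$, so we may assume that $S$ is affine. Let
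$g\colon Y\to S$ be as in Theorem \ref{thm:comparison}. A $G$-torsor is a
cover $E$ with an action of $G$ such that $E$ maps epimorphically to the final
object and $\coprod_G E\to E\times E$ is an isomorphism. Equivalences of
categories preserve these conditions. We obtain bijections
$H^1(X_T,G)\cong H^1(Y_T,G)$, natural in the affine \'etale $S$-scheme $T$.
Hence $R^1f_*G\cong R^1g_*G$. The latter sheaf is constructible, by the
finiteness theorem for proper morphisms \cite[XIV.1.1]{SGA4}.
\end{proof}

\section{A criterion for universal closedness}\label{sec:converse}
In this section $k$ is an algebraically closed field. We will obtain Theorem
\ref{thm:converse} from the following description of the minimal stacks that
fail to be universally closed.

\begin{prop}\label{prop:minimal}
Let $Z$ be an integral algebraic stack of finite type over $k$. Suppose that
$Z$ is not universally closed, but that every closed substack with strictly
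smaller support is. Then $Z$ has a non-constant regular function.
\end{prop}

\begin{lem}\label{lem:algebraic}
Let $D$ be universally closed and of finite type over $k$, and let
$g\in\Gamma(D,\Orb_D)$. Then $q(g)=0$ for some non-constant polynomial $q$
over $k$.
\end{lem}
\begin{proof}
As $\PP^1$ is separated, the composition
$D\xrightarrow{g}\Aff^1\subset\PP^1$ is universally closed. Its image is
closed and omits $\infty$, so it is a finite set of closed points. Let $q_0$
be a non-constant polynomial that vanishes on this set. Then $q_0(g)$ is
nilpotent, and we take $q$ to be a power of $q_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minimal}]
Let $\Omega$ be an algebraic closure of $k(\tau)$. By Lemma \ref{lem:curve},
there are a non-trivial valuation ring $O\supseteq k$ of $\Omega$ and a point
$x\in Z(\Omega)$ that has no limit with respect to $O$. The point $x$ lies
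over the generic point of $Z$. Otherwise it would factor through a smaller
closed substack, and there it would have a limit. The rest of the proof has
three steps.

\smallskip
\noindent{\bf The generic moduli space is a curve.}
Since $Z$ is reduced with quasi-compact inertia, some dense open substack
$Z^\circ$ is a gerbe over an algebraic space $B$ \cite[Tag 06RC]{Stacks}. The
space $B$ is integral, quasi-separated, and of finite type over $k$. After
shrinking, it is a smooth affine variety. Because $Z^\circ\to B$ is a gerbe,
two points of $Z^\circ$ with values in an algebraically closed field are
isomorphic as soon as they have the same image in $B$.

The point $x$ gives an embedding $k(B)\subseteq\Omega$, so $\dim B\leq 1$. If
$B=\spec k$, then $x$ is isomorphic to the base change of a $k$-point, and so
it has a limit. Thus $B$ is a curve and $\Omega$ is algebraic over $k(B)$. Let
$\overline B$ be the smooth projective model of $B$. Then
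$O\cap k(B)=\Orb_{\overline B,b}$ for a closed point $b$. Choose a
non-constant $g\in k(B)$ whose only pole is $b$.

\smallskip
\noindent{\bf The function $g$ is regular on the normalization.}
Let $W\to Z$ be a smooth surjection with $W$ affine, and let $\spec A$ be a
reduced irreducible component of $W$. It dominates $Z$, so its function field
$K$ contains $k(B)$. We claim that $g$ is integral over $A$.

If not, some valuation ring of $K$ contains $A$ but not $g$. Extend it to a
valuation ring $O'$ of an algebraic closure $\Omega'$ of $K$. As $b$ is the
only pole of $g$, we have $O'\cap k(B)=\Orb_{\overline B,b}$. All extensions
of a valuation to an algebraic closure are conjugate. Hence there is a
$k(B)$-embedding $\Omega\subseteq\Omega'$ with $O'\cap\Omega=O$.

The point $x_{\Omega'}$ and the generic point of $\spec O'\to\spec A\to Z$
have the same image in $B(\Omega')$. They are therefore isomorphic, and $x$
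has a limit. This contradiction proves the claim.

Let $\nu\colon\widetilde Z\to Z$ be the normalization. It is finite, and
$\widetilde W=W\times_Z\widetilde Z$ is the normalization of $W$. By the
claim, $g$ is regular on $\widetilde W$. Its two pullbacks to the reduced
space $\widetilde W\times_{\widetilde Z}\widetilde W$ agree on a dense open
subspace, and so they are equal. Thus
$g\in\Gamma(\widetilde Z,\Orb_{\widetilde Z})$.

\smallskip
\noindent{\bf A polynomial in $g$ descends to $Z$.}
Let $\mathcal I\subseteq\Orb_Z$ be the conductor, that is, the annihilator of
$\nu_*\Orb_{\widetilde Z}/\Orb_Z$. It is also an ideal of
$\nu_*\Orb_{\widetilde Z}$, and as such it defines a closed substack
$D\subseteq\widetilde Z$. The closed substack $V(\mathcal I)\subseteq Z$ is
nowhere dense, so it is universally closed by hypothesis. The same holds for
$D$, which is finite over $V(\mathcal I)$. By Lemma \ref{lem:algebraic}, there
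is a non-constant polynomial $q$ with $q(g)|_D=0$. It follows that
\[
q(g)\in\Gamma(Z,\mathcal I)\subseteq\Gamma(Z,\Orb_Z).
\]
This function is non-constant because $g$ is transcendental over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Closed substacks of a universally closed stack are universally closed. Hence
\eqref{c:uc} implies \eqref{c:fun} by Lemma \ref{lem:algebraic}, and
\eqref{c:uc} implies \eqref{c:fp} by Theorem \ref{thm:fp}. Since
$H^1(Z,\F_p)=\Hom_{\mathrm{cont}}(\pi_1(Z),\F_p)$, condition \eqref{c:fp}
implies \eqref{c:h1}.

Suppose that \eqref{c:uc} fails. As $X$ is noetherian, it has a minimal
reduced closed substack $Z$ that is not universally closed. A finite union of
universally closed substacks is universally closed, so $Z$ is integral. By
Proposition \ref{prop:minimal}, condition \eqref{c:fun} fails.

Lastly, suppose that $k$ has characteristic $p$ and that an integral closed
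substack $Z$ has a non-constant function $g$. Let $K$ be the function field of
an irreducible component of a smooth affine chart of $Z$. Then $g$ is
transcendental over $k$, and $K$ is finitely generated over $k(g)$. So the
algebraic closure of $k(g)$ in $K$ is finite over $k(g)$. Consequently, the
composition
\[
H^1(\Aff^1_k,\F_p)\xrightarrow{g^*}H^1(Z,\F_p)\to H^1(\spec K,\F_p)
\]
has finite kernel. Its source is infinite, by Artin--Schreier theory. Hence
\eqref{c:h1} fails. This shows that \eqref{c:h1} implies \eqref{c:fun}.
\end{proof}

\appendix
\section{Limits over algebraically closed valued fields}
The valuative criterion for stacks allows arbitrary extensions of the fraction
field. In this appendix we show that algebraic extensions suffice, and that
over an algebraically closed field the criterion can be tested on curves. For
adequate moduli space morphisms, a result of the first kind is proved in
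\cite[App.~A]{AHLH}.

We use Robinson's theorem: the theory of algebraically closed fields with a
non-trivial valuation $v$ eliminates quantifiers in the language of rings with
a symbol for the relation $v(x)\leq v(y)$ \cite{Robinson},
\cite[Thm.~2.1.1]{HHM}. It has the following consequence.
\begin{enumerate}
\item[(R)] Two such fields that contain a common valued subfield $F$ satisfy
  the same first-order sentences with parameters in $F$.
\end{enumerate}

Let $X$ be an algebraic stack of finite type over a noetherian affine scheme
$S$, and let $W\to X$ be a smooth surjection with $W$ affine. Let $O$ be a
valuation ring over $S$ with fraction field $\Omega$, and let $x\in X(\Omega)$
be a point over $S$. We say that $x$ \textbf{has a limit} with respect to $O$
if there is an extension of valued fields $(\Omega,O)\subseteq(\Omega',O')$
such that $x_{\Omega'}$ extends to a morphism $\spec O'\to X$. The valuative
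criterion states that $X\to S$ is universally closed if and only if every such
$x$ has a limit \cite[Tag 0CLV]{Stacks}.

\begin{lem}\label{lem:integral}
Suppose that $\Omega$ is algebraically closed. Then $x$ has a limit if and
only if it is isomorphic in $X(\Omega)$ to the image of a point of $W(O)$.
\end{lem}
\begin{proof}
The condition is clearly sufficient. If $O=\Omega$, it always holds, because
$W\times_{X,x}\spec\Omega$ is non-empty and of finite type over $\Omega$. So
assume that $O\neq\Omega$ and that $x_{\Omega'}$ extends over $O'$.

We may take $\Omega'$ to be algebraically closed. Then $O'$ is strictly
henselian, and so $\spec O'\to X$ lifts to $W$. Choose an \'etale surjection
$C\to W\times_{X,x}\spec\Omega$, where $C$ is an affine $\Omega$-scheme of
finite type. Let $h_1,\dots,h_n$ be the pullbacks to $C$ of generators of the
algebra $\Gamma(W,\Orb_W)$ over $\Gamma(S,\Orb_S)$.

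The lift gives a point of $C(\Omega')$ at which all the $h_j$ take values in
$O'$. The existence of such a point is a first-order sentence with parameters
in $\Omega$. By (R), there is a point of $C(\Omega)$ at which all the $h_j$
take values in $O$. Its image in $W$ is the point that we need.
\end{proof}

\begin{lem}\label{lem:curve}
Let $S=\spec k$ with $k$ algebraically closed, and suppose that $X$ is not
universally closed. Let $\Omega$ be an algebraic closure of $k(\tau)$ and let
$O\supseteq k$ be a non-trivial valuation ring of $\Omega$. Then some
$x\in X(\Omega)$ has no limit with respect to $O$.
\end{lem}
\begin{proof}
Choose an \'etale surjection $W_1\to W\times_X W$ with $W_1$ affine, and let
$s,t\colon W_1\to W$ be the projections. For an algebraically closed valued
field $(\Omega_1,O_1)$ with $k\subseteq O_1$, consider the statement:
\begin{quote}
there is a point $w\in W(\Omega_1)$ such that no $r\in W_1(\Omega_1)$
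satisfies both $s(r)=w$ and $t(r)\in W(O_1)$.
\end{quote}
This is a first-order sentence with parameters in the trivially valued field
$k$. Every point of $X(\Omega_1)$ lifts to $W$, and every isomorphism between
the images of two points of $W(\Omega_1)$ lifts to $W_1$. By Lemma
\ref{lem:integral}, the sentence therefore holds if and only if some point of
$X(\Omega_1)$ has no limit.

By the valuative criterion, the sentence holds for some $(\Omega_1,O_1)$, and
the valuation of this field is necessarily non-trivial. By (R), it holds for
$(\Omega,O)$.
\end{proof}

\end{document}
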